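\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cf}{C^v_f}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{Nonpositively curved distances on a masure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\I$ be the masure of a split Kac-Moody group $G$ over a valued field. Over local fields, H\'ebert defined a class of equivalent distances on $\I$ for which $G$ acts by Lipschitz maps and $\I$ is contractible. We prove, over any field with a nontrivial real valuation, that this class contains a length distance whose completion is CAT(0). This distance is invariant under a Borel subgroup and is Euclidean on the apartments containing the corresponding sector-germ. For an indecomposable symmetrizable Kac-Moody matrix, we show that $\I$ itself is CAT(0) exactly in finite type, in affine type and in rank two.
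\end{abstract}

\tableofcontents

\section{Introduction}

To a split Kac-Moody group $G$ over a valued field $K$, Gaussent and Rousseau attached a space $\I$, its masure, see \cite{GR}, \cite{Rou}. It is covered by real affine spaces, the apartments, which are permuted by $G$. When $G$ is reductive, $\I$ is the building of Bruhat and Tits \cite{BT}, and its main metric property is that it is a CAT(0) space. In general two points of $\I$ may lie in no common apartment and the Weyl group preserves no norm. Thus neither the definition of the distance of a building nor the proof of the CAT(0) inequality extends to masures.

For $K$ a local field, H\'ebert \cite{Heb} associated with each norm on the standard apartment $\A$ and each positive sector-germ a \emph{distance of positive type} on $\I$. He proved that:
\begin{itemize}
\item these distances are equivalent (that is, bi-Lipschitz) to one another and induce the affine topology on the apartments,
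\item the elements of $G$ and the retractions centered at positive sector-germs are Lipschitz,
\item $\I$ is geodesic and contractible, and it is not complete unless it is a building.
\end{itemize}
He also observed that, in contrast with the CAT(0) distance of a building, his distances are not uniquely geodesic in rank at least two. We refer to \cite{HebSurvey} for a recent account of masures. We know of no earlier curvature bound for a masure which is not a building.

In this paper we show that the equivalence class of these distances contains a nonpositively curved one. The field $K$ is any field with a nontrivial real valuation and the Kac-Moody matrix $C$ is arbitrary.

Here is the definition. Let $+\infty$ be the germ of the fundamental chamber, $B^+$ be its stabilizer and $\rho:\I\to\A$ be the retraction centered at $+\infty$. Call a Euclidean norm $|\cdot|$ on $\A$ \emph{acute} if the dual scalar product of any two simple roots is nonnegative. For example, one can declare the simple roots orthonormal. For $x,y\in\I$ set
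\[d(x,y)=\inf\sum_{j=1}^k|\rho(x_j)-\rho(x_{j-1})|,\]
where the infimum is over the sequences $x=x_0,\dots,x_k=y$ such that, for each $j$, some apartment contains $x_{j-1}$, $x_j$ and $+\infty$.

\begin{theorem}\label{thmMain}
Let $|\cdot|$ be an acute Euclidean norm on $\A$.
\begin{enumerate}
\item The map $d$ is a length distance, equivalent to the distances of positive type. The retraction $\rho$ is $1$-Lipschitz and is an isometry on each apartment containing $+\infty$.
\item If $g\in B^+wB^+$, the best Lipschitz constant of $g$ is $\max_{w'\leq w}\|w'\|$, where $\leq$ is the Bruhat order and $\|\cdot\|$ is the operator norm on $\A$. In particular $B^+$ acts by isometries.
\item The completion $\overline{\I}$ of $(\I,d)$ is a CAT(0) space.
\end{enumerate}
\end{theorem}

One would like to remove the completion from this statement. This is possible for loop groups, but it is false in general, whatever the Euclidean norm.

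\begin{theorem}\label{thmDichotomy}
Assume that $C$ is indecomposable.
\begin{enumerate}
\item If $C$ is of finite type, of affine type or of size $2$, then $(\I,d)$ is CAT(0) for every acute Euclidean norm.
\item If $C$ is symmetrizable, of indefinite type and of size at least $3$, then no CAT(0) distance on $\I$ is induced by a Euclidean norm on each apartment containing $+\infty$.
\end{enumerate}
\end{theorem}

We do not know whether the second assertion holds without symmetrizability, nor whether $\I$ then carries a CAT(0) distance of some other kind. Our proofs use the group $G$, so that, unlike those of \cite{Heb}, they do not apply to masures given only by axioms.

To prove Theorem~\ref{thmMain}, we regard the points of $\I$ as norms on a highest weight module $M$, in the spirit of \cite{GI} and \cite[Section~4]{Rou}. Truncating $M$ and allowing all triangular matrices, we get spaces which are CAT(0) by repeated gluing along convex subsets. This step is close to the ``millefeuille'' construction of \cite{CCMT}, and the acuteness condition has an analogue for solvable Lie groups \cite{AW}. The main difficulty is to show that these larger spaces contain no shortcut in the limit. For this we prove a valued analogue of the description by Peterson and Kac \cite{PK} of the orbit of a highest weight vector. The obstruction in Theorem~\ref{thmDichotomy} comes from representations of a wild quiver.

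\medskip

Section~\ref{secMasures} gathers the facts that we need on $G$ and $\I$.

In Section~\ref{secDistance} we study $d$ and prove the first two assertions of Theorem~\ref{thmMain}.

Section~\ref{secTruncations} deals with the truncations and Section~\ref{secCriterion} characterizes the norms which come from $\I$. They are combined in Section~\ref{secCompletion} to finish the proof of Theorem~\ref{thmMain}.

Theorem~\ref{thmDichotomy} is proved in Section~\ref{secGeodesics}.

\section{Masures}\label{secMasures}

In this section we fix the notation and state the results of \cite{Rou} on which we rely. See also \cite[Chapter~8]{Mar} and \cite[Section~2]{HebTop}.

\subsection{Standard apartment}

Let $(C,X,Y,(\alpha_i)_{i\in I},(\alpha_i^\vee)_{i\in I})$ be a root generating system. As in \cite{Heb}, the simple roots are linearly independent and so are the simple coroots. We set $\A=Y\otimes\R$, $Q^+=\sum\Z_{\geq0}\alpha_i$ and $\Cf=\{a\in\A\mid\alpha_i(a)>0\ \forall i\}$. The Weyl group is $W^v=\langle r_i\rangle$ and $\Delta^+$ is the set of positive roots, real or imaginary.

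Let $\omega$ be the valuation of $K$, $\OO$ its valuation ring, $\Bbbk$ its residue field and $|r|=e^{-\omega(r)}$.

\subsection{Kac-Moody groups}

Let $G$ be the minimal Kac-Moody group over $K$, with its usual subgroups $T$, $N$, $U^\pm$, $B^+=TU^+$ and its root homomorphisms $x_\alpha$. We write $x_{\pm i}=x_{\pm\alpha_i}$, and $\tilde w\in N$ is the standard representative of $w\in W^v$. Let $\U$ be the $\Z$-form of the enveloping algebra defined by Tits. Its subalgebras $\U^+$ and $\U^-$ are generated by the divided powers $e_i^{(n)}$ and $f_i^{(n)}$.

Fix $\lambda\in X$ with $\lambda(\alpha_i^\vee)>0$ for all $i$. Its stabilizer in $W^v$ is trivial. Let $m_0$ be a highest weight vector of the complex irreducible module of highest weight $\lambda$. Set $M_\Z=\U^-m_0$, $M_R=M_\Z\otimes R$ for a ring $R$, and $M=M_K$.

Mathieu's group $U^{ma+}(R)$ is a group of invertible elements of $\prod_{\nu\in Q^+}\U^+_\nu\otimes R$ with constant term $1$. The \emph{support} of such an element is the set of $\nu\neq0$ for which its component of degree $\nu$ is nonzero. We write $U^{ma+}=U^{ma+}(K)$; it contains $U^+$. The next two facts are in \cite[Section~3]{Rou}.

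\begin{itemize}
\item[(G1)] Each closed subset $\Psi$ of $\Delta^+$ defines a subgroup $U_\Psi(R)$, whose elements are supported on sums of elements of $\Psi$. If $\Delta^+\setminus\Psi$ is also closed, then $U^{ma+}(R)=U_\Psi(R)U_{\Delta^+\setminus\Psi}(R)$. If $\Psi$ is a finite set of real roots, each element of $U_\Psi(R)$ is uniquely an ordered product $\prod_{\alpha\in\Psi}x_\alpha(t_\alpha)$.
\item[(G2)] There is a group $G^{pma}$ which contains $G$ and $U^{ma+}$, acts on $M$ and satisfies $G^{pma}=U^-NU^{ma+}$. The torus normalizes $U^{ma+}$, and $x_{\pm i}(K)$ normalizes $U_{\Delta^+\setminus\{\alpha_i\}}(K)$.
\end{itemize}

\subsection{The masure of $G$}

The group $N$ acts affinely on $\A$: the element $\tilde w$ acts by $w$, and $\tau\in T$ acts by the translation on which each $\chi\in X$ takes the value $\log|\chi(\tau)|$. The masure $\I$ is the quotient of $G\times\A$ in which $g.a=h.b$ if and only if $b=n.a$ and $g^{-1}hn\in G_a$ for some $n\in N$. Here $G_a$ is the group described below. We use the following facts from \cite[Sections~4 and~5]{Rou}. In them $F_a$ is the germ at $a$ of $a+\Cf$.

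\begin{itemize}
\item[(M1)] The apartments containing $+\infty$ are the $u.\A$ with $u\in U^+$. They cover $\I$, each shares a translate of $\Cf$ with $\A$, and $\rho(u.a)=a$. The element $x_\alpha(r)$ fixes $\{\alpha+\omega(r)\geq0\}$.
\item[(M2)] For $\Omega=a$ or $\Omega=F_a$, the fixator of $\Omega$ is $G_\Omega=U^-_\Omega U^+_\Omega N_\Omega$, where $N_\Omega$ is its fixator in $N$ and $U^\pm_\Omega\subset U^\pm$. The group $U^\pm_a$ consists of the elements of $U^\pm$ which are possibly infinite products of twisted exponentials $\sum_nr^nx^{[n]}$, with $x^{[n]}\in\U_{n\alpha}$, $\alpha\in\pm\Delta^+$ and $\alpha(a)+\omega(r)\geq0$. One has $U^\pm_{F_a}\subset U^\pm_a$.
\item[(M3)] (Iwasawa decomposition) One has $G=U^-NG_{F_a}$.
\end{itemize}

For $x=u.a$ with $u\in U^+$ and for $\zeta\in\overline{\Cf}$, one sets $x+\zeta=u.(a+\zeta)$. The distance of positive type attached in \cite{Heb} to $|\cdot|$ and $+\infty$ is
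\[d_+(x,y)=\inf\{|\zeta|+|\zeta'|\ :\ \zeta,\zeta'\in\overline{\Cf},\ x+\zeta=y+\zeta'\}.\]
This formula makes sense for every $K$. The other distances of positive type are obtained by changing the norm and transporting by $G$.

\subsection{Norms on $M$}

Complete $m_0$ to a basis $m_0,m_1,\dots$ of $M_\Z$ such that $m_j$ has a weight $\mu_j$ and the height of $\lambda-\mu_j$ is nondecreasing. For $a\in\A$ set
\[\Big\|\sum t_jm_j\Big\|_a=\max_j|t_j|e^{-\mu_j(a)}.\]
One has $\|nm\|_{n.a}=\|m\|_a$ for $n\in N$, and $G_a$ preserves $\|\cdot\|_a$ by (M2). Hence each point $x=g.a$ of $\I$ defines a norm $\|m\|_x=\|g^{-1}m\|_a$.

For a linear form $\psi$ on $M$, set
\[\|\psi\|_a=\sup_{m\neq0}\frac{|\psi(m)|}{\|m\|_a}=\sup_j|\psi(m_j)|e^{\mu_j(a)}\in[0,+\infty].\]
If the first supremum is attained, it is attained at some $m_j$. The \emph{weights} of $\psi$ are the $\mu_j$ such that $\psi(m_j)\neq0$. Let $\varphi$ be the coordinate along $m_0$. It is invariant under $U^-$. For $g\in G$ the form $\varphi\circ g$ has finitely many weights, because the graded dual of $M$ is integrable.

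Let $\Gamma$ be the group of automorphisms $g$ of $M$ whose matrix $(g_{jk})$ satisfies $g_{jj}=1$ and, for $j\neq k$, $g_{jk}=0$ unless $\mu_j-\mu_k\in Q^+\setminus\{0\}$. The \emph{degree} of the entry $g_{jk}$ is $\mu_j-\mu_k$, and the \emph{support} of $g$ is the set of degrees of its nonzero off-diagonal entries. The stabilizer of $\|\cdot\|_a$ in $\Gamma$ is
\[\Gamma_a=\{g\in\Gamma\ :\ |g_{jk}|\leq e^{(\mu_j-\mu_k)(a)}\text{ for all }j,k\}.\]
We have $\Gamma_a\subset\Gamma_b$ if $b\in a+\overline{\Cf}$, and $\{a\mid g\in\Gamma_a\}$ is closed for each $g$. The group $U^{ma+}$ acts through $\Gamma$, and we denote its elements and their images by the same letters.

\begin{lemma}\label{lemFaithful}
Let $u\in U^+$ and $a\in\A$.
\begin{enumerate}
\item There is $n\in N$ such that $\|\varphi\circ u\|_b=e^{\lambda(n.b)}$ for all $b\in a+\Cf$ close to $a$.
\item One has $u.a=a$ if and only if $u\in\Gamma_a$.
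\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u^-nk$ as in (M3). For $b\in a+\Cf$ close to $a$, the element $k$ fixes $b$, so $\|\varphi\circ u\|_b=\|\varphi\|_{n.b}=e^{\lambda(n.b)}$.

We already know that $u.a=a$ implies $u\in\Gamma_a$. Conversely let $u\in\Gamma_a$. Then $\|\varphi\circ u\|_b=e^{\lambda(b)}$ on $a+\Cf$. Thus the linear part of $n$ fixes $\lambda$, and $n\in T$. Write $k=k^-k^+n'$ as in (M2). The element $n'$ acts trivially on $\A$ and lies in $T$. Since $U^-T\cap U^+=\{1\}$, we get $u=n'^{-1}k^+n'$, which fixes $a$.
\end{proof}

\section{A length distance of positive type}\label{secDistance}

We now fix an acute Euclidean norm on $\A$, with scalar product $(\cdot,\cdot)$. We also fix $\eta\in\A$ such that the closed ball of center $\eta$ and radius $1$ lies in $\Cf$. Thus $|b-a|\leq\epsilon$ implies $\Gamma_b\subset\Gamma_{a+\epsilon\eta}$.

\subsection{Spaces attached to triangular groups}

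Let $\X$ be the quotient of $\Gamma\times\A$ in which $[g,a]=[g',a']$ if and only if $a=a'$ and $g^{-1}g'\in\Gamma_a$. Set $\rho[g,a]=a$ and $[g,a]+\zeta=[g,a+\zeta]$ for $\zeta\in\overline{\Cf}$.

For a subgroup $\Lambda$ of $\Gamma$, let $\X(\Lambda)$ be the union of the sets $[g,\A]$ with $g\in\Lambda$. We call these sets its apartments. A path in $\X(\Lambda)$ is \emph{polygonal} if it is a finite concatenation of segments of apartments, and its length is that of its image under $\rho$. Let $d_\Lambda(x,y)$ be the infimum of the lengths of the polygonal paths from $x$ to $y$.

By (M1) and Lemma~\ref{lemFaithful}, the map $u.a\mapsto[u,a]$ identifies $(\I,d)$ with $(\X(U^+),d_{U^+})$.

The span of $m_0,\dots,m_n$ is stable under $\Gamma$. We denote by $\Gamma^{(n)}$ the group of matrices $(g_{jk})_{j,k\leq n}$ satisfying the conditions which define $\Gamma$. All the definitions above apply to its subgroups.

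\begin{lemma}\label{lemClose}
Let $\Lambda$ be $U^+$ or a subgroup of $\Gamma^{(n)}$, and let $g,g'\in\Lambda$. If $d_\Lambda([g,a],[g',a'])<\epsilon$, then $g^{-1}g'$ preserves $\|\cdot\|_{a+\epsilon\eta}$. Moreover $d_\Lambda$ is a length distance, and $\rho$ is $1$-Lipschitz and is an isometry on each apartment.
\end{lemma}

\begin{proof}
A polygonal path of length less than $\epsilon$ expresses $g^{-1}g'$ as a product of elements each of which preserves some $\|\cdot\|_b$ with $|b-a|<\epsilon$. This gives the first assertion. The assertions on $\rho$ follow from the definition. Letting $\epsilon\to0$, we see that $d_\Lambda$ separates points. It is finite because any two apartments meet, and it is a length distance by construction.
\end{proof}

\subsection{Comparison with $d_+$ and action of $G$}

\begin{proof}[Proof of Theorem~\ref{thmMain} (1) and (2)]
Clearly $d\leq d_+$. If $d(x,y)<\epsilon$, Lemma~\ref{lemClose} gives $x+\epsilon\eta=y+(\epsilon\eta+\rho(x)-\rho(y))$. Hence $d_+\leq(2|\eta|+1)d$. The equivalence with the other distances of positive type will follow from (2).

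The group $B^+$ permutes the apartments containing $+\infty$ and changes $\rho$ by translations, so it acts by isometries. Consider now $\tilde r_i$. Any $u\in U^+$ can be written $u=u'x_i(r)$ with $u''=\tilde r_iu'\tilde r_i^{-1}\in U^+$, and $u\mapsto r$ is a homomorphism. If $\alpha_i(a)+\omega(r)\geq0$, then
\[\tilde r_iu.a=u''.r_i(a).\]
If $\alpha_i(a)+\omega(r)\leq0$, write $x_i(r)=x_{-i}(\pm r^{-1})\,n\,x_{-i}(\pm r^{-1})$ with $n\in\tilde r_iT$. The last factor fixes $a$, so
\[\tilde r_iu.a=u''x_i(\pm r^{-1}).(\tau.a),\qquad\text{where }\tau=\tilde r_in\in T.\]
Thus $u.\A$ is the union of at most two closed convex sets, each of which is sent affinely by $\tilde r_i$ into an apartment containing $+\infty$. Read through $\rho$, the linear parts are $r_i$ and $1$.

Let $w=r_{i_1}\cdots r_{i_k}$ be reduced. All the elements of $B^+wB^+$ have the same Lipschitz constant. By the above, $\tilde w$ sends polygonal paths to polygonal paths and multiplies their velocities by products of subwords, that is, by elements $w'\leq w$. This gives the upper bound.

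Conversely, fix a subword with product $w'$ and a ball of $\A$. Apply to this ball the element $\tilde r_{i_1}x_{i_1}(t_1)\cdots\tilde r_{i_k}x_{i_k}(t_k)$ of $B^+wB^+$. Choose $t_k,\dots,t_1$ successively so that, at each step, the parameter $r$ above is $0$ if the letter belongs to the subword, and has a very large absolute value otherwise. The ball is then sent affinely into an apartment containing $+\infty$, with linear part $w'$. This gives the lower bound.
\end{proof}

Conjugating by $G$, we see that $d$ induces the affine topology on every apartment and that every retraction centered at a positive sector-germ is Lipschitz.

\section{Curvature of the truncations}\label{secTruncations}

In this section only, we assume that $K$ is spherically complete: every decreasing sequence of balls has a nonempty intersection. We call a path $c$ in $\A$ \emph{concave} if all the functions $\alpha_i\circ c$ are concave. Geodesics are parametrized with constant speed. The next lemma is where acuteness is needed.

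\begin{lemma}\label{lemConcave}
Let $\Lambda$ be a subgroup of $\Gamma^{(n)}$. If $\gamma$ is a polygonal geodesic of $\X(\Lambda)$, then $\rho\circ\gamma$ is concave.
\end{lemma}

\begin{proof}
Let $z$ be a break point, and let $v_-$ and $v_+$ be the velocities of $\rho\circ\gamma$ before and after it. For $\zeta\in\overline{\Cf}$ and $\epsilon>0$, every apartment containing $z$ contains $z+\epsilon\zeta$. Replacing $z$ by this point thus gives another polygonal path, which is not shorter. Differentiating at $\epsilon=0$, we get $(v_--v_+,\zeta)\geq0$. By acuteness, the vector $\zeta$ such that $(\cdot,\zeta)=\alpha_i$ lies in $\overline{\Cf}$. Hence $\alpha_i(v_-)\geq\alpha_i(v_+)$.
\end{proof}

\begin{prop}\label{propTruncation}
The space $\X(\Gamma^{(n)})$ is complete and CAT(0), and its geodesics are polygonal.
\end{prop}

\begin{proof}
List the allowed off-diagonal positions so that the heights of their degrees are nondecreasing. Let $\Lambda_l$ be the subgroup of the matrices whose first $l$ entries in this list vanish. We prove the statement for $\X(\Lambda_l)$ by descending induction on $l$. For the trivial group the space is $\A$.

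Assume the statement for $\Y=\X(\Lambda_l)$ and set $\Lambda=\Lambda_{l-1}$. The $l$-th entry is a homomorphism $\chi:\Lambda\to K$ with kernel $\Lambda_l$, split by elementary matrices $E(r)$. Let $\beta$ be its degree. The stabilizer of $\|\cdot\|_a$ in $\Lambda$ contains $E(r)$ when $|r|\leq e^{\beta(a)}$, and its image under $\chi$ is exactly this ball. Therefore $\X(\Lambda)$ is the union of the copies $\Y_r=E(r)\Y$ of $\Y$, and
\begin{equation}\label{eqSheets}
[g,a]\in\Y_r\iff|\chi(g)-r|\leq e^{\beta(a)}.
\end{equation}
Each apartment of $\X(\Lambda)$ is an apartment of some $\Y_r$. We equip $\Y_r$ with the distance transported from $\Y$.

For $r\neq s$, \eqref{eqSheets} gives $\Y_r\cap\Y_s=\{p\in\Y_r\mid\beta(\rho(p))\geq\log|r-s|\}$. This set is closed in $\Y_r$, hence complete, and it is convex by Lemma~\ref{lemConcave}. The same holds in $\Y_s$. If a segment of an apartment $[g,\A]$ of $\Y_r$ lies in $\Y_r\cap\Y_s$, it is also a segment of the apartment $[gE(s-r),\A]$ of $\Y_s$. Thus $\Y_r$ and $\Y_s$ induce the same distance on their intersection.

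For a finite set $R\subset K$, let $\Y_R=\bigcup_{r\in R}\Y_r$, with the distance defined by the polygonal paths of the $\Y_r$, $r\in R$. If $s\notin R$, then $\Y_s\cap\Y_R=\Y_s\cap\Y_r$, where $r$ is a point of $R$ nearest to $s$. By Reshetnyak's theorem \cite[II.11.1]{BH}, the gluing of two CAT(0) spaces along isometric complete convex subsets is CAT(0), and the two spaces are convex in it. By induction on the size of $R$, the space $\Y_R$ is CAT(0) and is a convex subspace of $\Y_{R\cup\{s\}}$. Every polygonal path lies in some $\Y_R$, so $\X(\Lambda)$ is CAT(0) and the $\Y_R$ are convex in it. A geodesic from $\Y_r$ to $\Y_s$ is the concatenation of a geodesic of $\Y_r$ and one of $\Y_s$, so it is polygonal.

It remains to prove completeness. Let $([g_k,a_k])$ be a Cauchy sequence and $a=\lim a_k$. By Lemma~\ref{lemClose}, after extraction there are numbers $\epsilon_k$ decreasing to $0$ such that $g_k^{-1}g_{k+1}$ preserves $\|\cdot\|_{a+\epsilon_k\eta}$. The closed balls of center $\chi(g_k)$ and radius $e^{\beta(a+\epsilon_k\eta)}$ then decrease, so they have a common point $r$. By \eqref{eqSheets}, the points $[g_k,a+\epsilon_k\eta]$ lie in the complete space $\Y_r$. Their distance to $[g_k,a_k]$ tends to $0$, so our sequence converges.
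\end{proof}

\section{Recognizing the points of $\I$}\label{secCriterion}

Let $h\in U^{ma+}$. We show here that one can read on the single linear form $\varphi\circ h$ whether $[h,a]$ belongs to $\I$. We call a valued field \emph{large} if its value group is $\R$ and its residue field is infinite. Every valued field has a large extension. Over a large field, $T$ is transitive on $\A$.

We use the following consequence of the Vandermonde formula. If $P$ is a polynomial with coefficients in $M$ and $S\subset\OO$ meets infinitely many residue classes, the coefficients of $P$ lie in the $\OO$-span of $P(S)$.

\begin{lemma}\label{lemIntegral}
Let $h\in U^{ma+}$ and $a\in\A$. If $\|\varphi\circ h\|_a\leq e^{\lambda(a)}$, then $h\in\Gamma_a$.
\end{lemma}

\begin{proof}
Hypothesis and conclusion are inequalities on the entries of $h$, so we may assume that $K$ is large. Conjugating by $T$, we may assume that $a=0$. Let $\mathcal H$ be the set of $h\in U^{ma+}$ such that $\varphi(hM_\OO)\subset\OO$. We must show that $hM_\OO\subset M_\OO$ for $h\in\mathcal H$.

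Let $h\in\mathcal H$ and $i\in I$. Write $h=h_1x_i(r)$ with $h_1\in U_{\Delta^+\setminus\{\alpha_i\}}(K)$. The support of $h_1$ contains no multiple of $\alpha_i$. So for $n=\lambda(\alpha_i^\vee)$ we have $\varphi(hf_i^{(n)}m_0)=\pm r^n$, and $r\in\OO$. A computation in $\mathrm{SL}_2$ shows that, for $t\in\OO$ outside at most one residue class,
\[x_i(r)x_{-i}(t)=x_{-i}(t')x_i(r')\tau\qquad\text{with }t',r'\in\OO,\ \tau\in\alpha_i^\vee(\OO^\times).\]
By (G2) we get $hx_{-i}(t)=x_{-i}(t')h'\tau$ with $h'\in U^{ma+}$. As $\varphi\circ h'=\varphi\circ hx_{-i}(t)\tau^{-1}$, we have $h'\in\mathcal H$.

We now show by induction on $k$ that $hf_{i_1}^{(n_1)}\cdots f_{i_k}^{(n_k)}m_0\in M_\OO$ for all $h\in\mathcal H$. For $k=0$ this holds because $hm_0=m_0$. Let $m$ be such a monomial vector with $k-1$ factors. For $t$ as above, the induction hypothesis applied to $h'$ gives
\[\sum_nt^nhf_i^{(n)}m=hx_{-i}(t)m=x_{-i}(t')h'\tau m\in M_\OO.\]
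Hence $hf_i^{(n)}m\in M_\OO$ for all $n$. The monomial vectors span $M_\OO$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemOrbit}
Let $h\in U^{ma+}$, $a\in\A$ and $k\in G_aN$. If $\|\varphi\circ h\|_a$ is attained at $km_0$, then $[h,a]\in\I$.
\end{lemma}

\begin{proof}
Set $b=k^{-1}.a\in\A$. By (G2), $hk\in U^-nU^{ma+}$ for some $n\in N$. Since $\varphi(nm_0)=\varphi(hkm_0)\neq0$, we have $n\in T$. So we can write $hk=u^-h'n$ with $u^-\in U^-$ and $h'\in U^{ma+}$. The norm $\|\varphi\circ h'\|_{n.b}=\|\varphi\circ hk\|_b$ is attained at $m_0$, so it equals $e^{\lambda(n.b)}$. By Lemma~\ref{lemIntegral}, $h'\in\Gamma_{n.b}$. Therefore $\|h^{-1}\cdot\|_a=\|(hk)^{-1}\cdot\|_b$ is the norm defined by the point $u^-n.b$ of $\I$.

Write this point as $u.a'$ with $u\in U^+$, and set $g=u^{-1}h\in\Gamma$. Then $\|gm\|_{a'}=\|m\|_a$ for all $m$. The diagonal entries of $g$ and $g^{-1}$ are $1$, so $\|m_j\|_a\geq\|m_j\|_{a'}$ and $\|m_j\|_{a'}\geq\|m_j\|_a$ for all $j$. The two norms are thus equal, $g\in\Gamma_a$, and $[h,a]=[u,a]$.
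\end{proof}

\begin{prop}\label{propCriterion}
For $h\in U^{ma+}$ and $a\in\A$, the following are equivalent:
\begin{enumerate}
\item $[h,a]\in\I$;
\item $\|\varphi\circ h\|_a$ is attained;
\item $\|\varphi\circ h\|_a$ is attained at $\tilde wm_0$ for some $w\in W^v$.
\end{enumerate}
If $\|\varphi\circ h\|_a$ is finite, these conditions hold at every point of $a+\Cf$.
\end{prop}

\begin{proof}
If $\|\varphi\circ h\|_a$ is finite and $b\in a+\Cf$, then for each $\epsilon>0$ only finitely many of the numbers $|\varphi(hm_j)|e^{\mu_j(b)}$ exceed $\epsilon$. So (2) holds at $b$.

If $h\in u\Gamma_a$ with $u\in U^+$, then (2) holds because $\varphi\circ u$ has finitely many weights. Lemma~\ref{lemOrbit} shows that (3) implies (1).

Assume (2), and suppose first that $K$ is large. We prove (1). We may assume that $a=0$. The module $M_\OO$ is spanned by the vectors $km_0$, where $k$ is a product of elements of the groups $x_{-i}(\OO)$. These vectors have norm $1$. Since the supremum is attained at some $m_j$, the ultrametric inequality shows that it is attained at one of them. Lemma~\ref{lemOrbit} gives (1).

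Now let $K$ be arbitrary. By the previous case, over a large extension we have $h\in u\Gamma_a$ with $u\in U^+$. By Lemma~\ref{lemFaithful} over this extension, there is an open neighborhood $\Omega$ of $a$ such that $b\mapsto\log\|\varphi\circ h\|_b$ is affine on $\Omega'=\Omega\cap(a+\Cf)$, with linear part in $W^v\lambda$. Choose $b\in\Omega'$ and $j$ such that $\|\varphi\circ h\|_b$ is attained at $m_j$. The affine function $\log|\varphi(hm_j)|+\mu_j$ is at most the previous one on $\Omega'$, with equality at $b$. So they coincide. Hence $\mu_j=w\lambda$ and $m_j=\pm\tilde wm_0$ for some $w$. The supremum is attained at $m_j$ at every point of $\Omega'$, and thus at $a$, by passing to the limit in each inequality. This proves (3).
\end{proof}

\begin{cor}\label{corSegment}
Let $h\in U^{ma+}$ and $p,q\in\A$ be such that $\|\varphi\circ h\|_p$ and $\|\varphi\circ h\|_q$ are finite. For every $\epsilon>0$, the path $b\mapsto[h,b+\epsilon\eta]$, $b\in[p,q]$, is a polygonal path of $\I$.
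\end{cor}

\begin{proof}
The function $b\mapsto\log\|\varphi\circ h\|_b$ is convex, so it is finite on $[p,q]$. Let $b\in[p,q]$. By Proposition~\ref{propCriterion}, $h\in u\Gamma_{b+\epsilon\eta/2}$ for some $u\in U^+$. Then $[h,b']=u.b'$ for all $b'$ in a neighborhood of $b+\epsilon\eta$. We conclude by compactness.
\end{proof}

\section{Curvature of the completion}\label{secCompletion}

\subsection{Gauss factorizations}

Let $v\in\A$. Each $g\in\Gamma$ can be written uniquely as $g=g'g''$, where $g'$ is supported in $\{\nu\mid\nu(v)\leq0\}$ and $g''$ in $\{\nu\mid\nu(v)>0\}$. Indeed, the equations
\[g_{jk}=g'_{jk}+g''_{jk}+\sum_{l\neq j,k}g'_{jl}g''_{lk}\qquad(j\neq k)\]
determine the entries by induction on the height of the degree. We call $g'$ and $g''$ the first and second \emph{$v$-factors} of $g$. The same induction shows that:
\begin{itemize}
\item their supports lie in the semigroup generated by the support of $g$,
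\item they lie in $\Gamma_a$ if $g$ does,
\item their formation commutes with truncation and with extension of scalars.
\end{itemize}
By (G1) and uniqueness, the $v$-factors of an element of $U^{ma+}$ come from $U^{ma+}$. Finally, if $g\in\Gamma_a$ and $s\geq0$, then
\begin{equation}\label{eqSlide}
g'\in\Gamma_{a-sv}\qquad\text{and}\qquad g''\in\Gamma_{a+sv}.
\end{equation}

\begin{lemma}\label{lemSweep}
Let $p_1,\dots,p_k\in\A$ and $v_j=p_{j+1}-p_j$. Assume that $v_j-v_{j+1}\in\overline{\Cf}$ for $1\leq j\leq k-2$. Let $g\in\Gamma_{p_1}\cdots\Gamma_{p_k}$. Set $g_0=1$, $g_k=g$, and for $0<j<k$ let $g_j$ be the first $v_j$-factor of $g$. Then $g_{j-1}^{-1}g_j\in\Gamma_{p_j}$ for $1\leq j\leq k$. The same holds in $\Gamma^{(n)}$.
\end{lemma}

\begin{proof}
Let $\Gamma'_j$ and $\Gamma''_j$ be the groups of elements supported in $\{\nu(v_j)\leq0\}$ and in $\{\nu(v_j)>0\}$. By hypothesis the $\Gamma'_j$ increase and the $\Gamma''_j$ decrease with $j$. Write $g=h_1\cdots h_k$ with $h_j\in\Gamma_{p_j}$.

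For $j=1,\dots,k-1$ in turn, move the second $v_j$-factor of $h_j$ into $h_{j+1}$. By \eqref{eqSlide} we still have $h_j\in\Gamma_{p_j}$ for all $j$, and now $h_j\in\Gamma'_j$ for $j<k$. Next, for $j=k,\dots,2$ in turn, move the first $v_{j-1}$-factor of $h_j$ into $h_{j-1}$. This preserves both properties, by \eqref{eqSlide} and because $\Gamma'_{j-1}\subset\Gamma'_j$. It also gives $h_j\in\Gamma''_{j-1}$ for $j>1$. Then $h_1\cdots h_j\in\Gamma'_j$ and $h_{j+1}\cdots h_k\in\Gamma''_j$, so $g_j=h_1\cdots h_j$.
\end{proof}

\begin{lemma}\label{lemStrip}
Let $u\in U^+$, $v\in\A$ and let $g$ be the first $v$-factor of $u$. Let $R$ be the largest value at $v$ of a weight of $\varphi\circ u$. Then every weight $\mu$ of $\varphi\circ g$ satisfies $\lambda(v)\leq\mu(v)\leq R$. In particular $\|\varphi\circ g\|_{p+v}\leq e^R\|\varphi\circ g\|_p$ for all $p\in\A$.
\end{lemma}

\begin{proof}
The element $\lambda-\mu$ is zero or lies in the support of $g$, which gives the first inequality. Write $u=gg''$. As $\varphi\circ g=(\varphi\circ u)\circ g''^{-1}$, some weight of $\varphi\circ u$ has the form $\mu+\nu$ with $\nu(v)\geq0$. This gives the second.
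\end{proof}

\subsection{The distance $d$ as a limit}

Choose a spherically complete extension of $K$ with a real valuation, for instance a maximal immediate extension. Let $\X_n$ be the space $\X(\Gamma^{(n)})$ formed over it. Truncation gives $1$-Lipschitz maps $\I\to\X_{n+1}\to\X_n$. For $x,y\in\I$, let $d_n(x,y)$ be the distance between their images in $\X_n$. It is nondecreasing in $n$ and at most $d(x,y)$.

\begin{prop}\label{propLimit}
For all $x,y\in\I$, one has $d(x,y)=\lim d_n(x,y)$.
\end{prop}

\begin{proof}
Using the action of $U^+$, we may assume that $x=a\in\A$ and $y=u.b$ with $u\in U^+$. Let $\ell=\lim d_n(x,y)$. Let $\gamma_n:[0,1]\to\X_n$ be the geodesic between the images of $x$ and $y$, and $c_n=\rho\circ\gamma_n$. By Section~\ref{secTruncations}, $c_n$ is a concave $\ell$-Lipschitz path from $a$ to $b$. A subsequence converges uniformly to a path $c$ with the same properties. (If $M$ is finite dimensional, we let the sequence $\X_n$ be stationary.)

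Fix $k\geq1$, and set $\epsilon=(\ell+1)/k$ and $p_j=c(j/k)+\epsilon\eta$ for $1\leq j\leq k$. Since $c$ is concave, these points satisfy the hypothesis of Lemma~\ref{lemSweep}. Define $g_0=1,g_1,\dots,g_k=u$ from $u$ as in that lemma. They belong to $U^{ma+}$ and do not depend on $n$.

Write $\gamma_n(j/k)=[h_j,c_n(j/k)]$ with $h_0=1$ and $h_k=u$. Consecutive points are at distance at most $\ell/k$. By Lemma~\ref{lemClose}, $h_{j-1}^{-1}h_j\in\Gamma^{(n)}_{p_j}$ as soon as $|c_n-c|\leq1/(2k)$. By Lemma~\ref{lemSweep}, the truncation of $g_{j-1}^{-1}g_j$ then lies in $\Gamma^{(n)}_{p_j}$. This holds for arbitrarily large $n$, so
\[g_{j-1}^{-1}g_j\in\Gamma_{p_j}\qquad(1\leq j\leq k).\]

In particular $\|\varphi\circ g_j\|_{p_j}=\|\varphi\circ g_{j-1}\|_{p_j}$. By induction on $j$ and Lemma~\ref{lemStrip}, the norm of $\varphi\circ g_j$ is finite at $p_j$ and at $p_{j+1}$, for $0<j<k$. Corollary~\ref{corSegment} provides a polygonal path of $\I$, of length $|p_{j+1}-p_j|\leq\ell/k$, from $[g_j,p_j+\epsilon\eta]$ to
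\[[g_j,p_{j+1}+\epsilon\eta]=[g_{j+1},p_{j+1}+\epsilon\eta].\]
Together these paths join $p_1+\epsilon\eta\in\A$ to $u.(b+2\epsilon\eta)$. The first point is within $\ell/k+2\epsilon|\eta|$ of $x$ and the second is within $2\epsilon|\eta|$ of $y$. Thus $d(x,y)\leq\ell+4\epsilon|\eta|$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain} (3)]
The space $\overline\I$ is complete, and it has approximate midpoints because $d$ is a length distance. By Propositions~\ref{propTruncation} and~\ref{propLimit}, the mutual distances of any four of its points are limits of those of four points in CAT(0) spaces. A space with these properties is CAT(0), by \cite[II.3.9]{BH}.
\end{proof}

By symmetry, the same results hold for distances of negative type. The mixed distances of \cite{Heb} are the sums of a distance of each type. The diagonal embedding in the product of the two completions gives the following.

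\begin{cor}
Equipped with a mixed distance, $\I$ has a $G$-equivariant bi-Lipschitz embedding in a complete CAT(0) space on which $G$ acts by bi-Lipschitz maps.
\end{cor}

\section{Geodesics in $\I$}\label{secGeodesics}

In this section $C$ is indecomposable, and we prove Theorem~\ref{thmDichotomy}.

\subsection{Finite type, affine type and rank two}

\begin{proof}[Proof of Theorem~\ref{thmDichotomy} (1)]
Let $\gamma:[0,1]\to\overline\I$ be the geodesic from $a\in\A$ to $u.b$, where $u\in U^+$, and let $t\in(0,1)$. It suffices to show that $\gamma(t)\in\I$.

For a unit vector $\zeta\in\Cf$, the function $-(\rho(\cdot),\zeta)$ is the limit of the convex functions $d(\cdot,s\zeta)-s$ as $s\to+\infty$. It is therefore convex on $\overline\I$, and by acuteness $c=\rho\circ\gamma$ is concave. Let $v$ be its right derivative at $t$.

If $C$ is affine, with minimal imaginary root $\delta$, and $\delta(v)=0$, choose $v'\in\ker\delta$ close to $v$ and killed by no real root. In all other cases set $v'=v$. An affine root system is finite modulo $\Z\delta$, so we can arrange that, for $\beta\in\Delta^+$,
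\[\beta(v')>0\Rightarrow\beta(v)\geq0\qquad\text{and}\qquad\beta(v')\leq0\Rightarrow\beta(v)\leq0.\]
By (G1), \eqref{eqSlide} then holds for the $v'$-factors of any element of $U^{ma+}\cap\Gamma_a$. Let $g$ be the first $v'$-factor of $u$.

Let $\epsilon>0$ and $L(s)=c(t)+(s-t)v+\epsilon\eta$. As $\overline\I$ is CAT(0), a polygonal path $\sigma$ of $\I$ from $a$ to $u.b$ of almost minimal length satisfies $d(\sigma(s),\gamma(s))<\epsilon$ for all $s$. By concavity, $\Gamma_{\rho(\sigma(s))}\subset\Gamma_{L(s)}$. So $\sigma$ yields a factorization $u=h_1\cdots h_k$ with $h_j\in U^+\cap\Gamma_{L(s_j)}$ and $s_1\leq\dots\leq s_k$. We may assume that $s_l=t$ and $\sigma(t)\in h_1\cdots h_l.\A$ for some $l$. Move second $v'$-factors to the right, from $h_1$ until $h_l$ is reached, and first $v'$-factors to the left, from $h_k$ until $h_l$ is reached, as in Lemma~\ref{lemSweep}. This does not change the coset $h_1\cdots h_l\Gamma_{L(t)}$, and it shows that this coset contains $g$. Hence $[g,c(t)+\epsilon\eta]$ belongs to $\I$ and lies within $(2+|\eta|)\epsilon$ of $\gamma(t)$.

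We claim that $\varphi\circ g$ has only finitely many weights in $W^v\lambda$. Granting this, Proposition~\ref{propCriterion} shows that $\|\varphi\circ g\|_{c(t)+\epsilon\eta}$ is attained at the same basis vector for a sequence of $\epsilon$ tending to $0$. It is then attained for $\epsilon=0$. Thus $[g,c(t)]\in\I$, and this point is $\gamma(t)$.

The claim is trivial in finite type. Suppose that $C$ is affine. If $\delta(v)\neq0$, one of the sets $\{\beta\in\Delta^+\mid\beta(v)\leq0\}$ and $\{\beta\in\Delta^+\mid\beta(v)>0\}$ is a finite set of real roots. Then $g\in U^+$ by (G1), and the claim holds. If $\delta(v)=0$ and $\mu$ is a weight of $\varphi\circ g$, then $\lambda-\mu$ is a sum of positive roots $\beta$ with $\beta(v')\leq0$. The values of the real roots at $v'$ are bounded away from $0$, so Lemma~\ref{lemStrip} bounds the number of real summands. The weights of $\varphi\circ g$ are therefore finite in number modulo $\Z\delta$. Each class contains at most one element of $W^v\lambda$, since $\delta$ is invariant and $\lambda+\Z\delta$ consists of dominant weights.

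Suppose finally that $C$ is indefinite of size $2$. All weights agree on $\ker\alpha_1\cap\ker\alpha_2$, so we may assume that $v\in\R\alpha_1^\vee\oplus\R\alpha_2^\vee$. If $v=0$ then $g=u$. On this plane $r_1r_2$ has eigenvalues $s^{\pm1}$ with $s>1$, and eigenvectors $v_\pm$ with positive coordinates. The group $W^v$ permutes the two rays $\R_{>0}v_\pm$. So the elements of $W^v\lambda$ are positive at $v_\pm$, and so are all the weights of $M$, which lie in their convex hull. For $\mu=(r_1r_2)^n\lambda$ or $\mu=(r_1r_2)^nr_1\lambda$, we have $\mu(v)=As^n+Bs^{-n}$ with $A,B$ independent of $n$. If $v$ is not an eigenvector, then $AB\neq0$ and $|\mu(v)|\to\infty$ as $|n|\to\infty$. If $v$ is an eigenvector, then $|\mu(v)|$ tends to $0$ or $\infty$, whereas the two bounds of Lemma~\ref{lemStrip} are nonzero and have the same sign. In both cases that lemma proves the claim.
\end{proof}

\subsection{Segments coming from a wild quiver}

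From now on $C$ is symmetrizable, of indefinite type and of size at least $3$. We construct a family of segments of $\X$ whose ends are in $\I$. We will then show that their midpoints cannot all be in $\I$. The symbol $(\cdot,\cdot)$ now denotes an invariant form on the span of the roots.

\begin{lemma}\label{lemSubsystem}
After rescaling the form, there are positive real roots $\beta_1,\beta_2,\beta_3$ such that $(\beta_i,\beta_i)=2$ and, for $i\neq j$, $(\beta_i,\beta_j)=-q_{ij}\leq-3$ and $\beta_i-\beta_j$ is not a root.
\end{lemma}

\begin{proof}
The Coxeter system $W^v$ is irreducible, infinite and not affine. By Edgar's theorem \cite{Edg} (see also \cite[Section~6]{DHR}), it has reflection subgroups which are universal Coxeter systems of arbitrarily large rank. Let $\gamma,\gamma'$ be the positive roots of two canonical generators \cite{Dye} of such a subgroup. Then $\gamma(\gamma'^\vee)\gamma'(\gamma^\vee)\geq4$, and the roots $r_\gamma\gamma'$ and $r_{\gamma'}\gamma$ are positive. Comparing heights, we get $(\gamma,\gamma')<0$.

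Real roots have finitely many lengths, so we can find six such roots $\gamma_1,\dots,\gamma_6$ of the same length. Set $\beta_j=(r_{\gamma_j}r_{\gamma_{j+3}})^n\gamma_j$ for $j=1,2,3$. This is a combination of $\gamma_j$ and $\gamma_{j+3}$ whose coefficients tend to $+\infty$ with $n$. Thus $(\beta_i,\beta_j)\to-\infty$ for $i\neq j$, and $\beta_i-\beta_j$ is eventually longer than every root.
\end{proof}

Let $V=\sum\R\beta_i$. The matrix $H=((\beta_i,\beta_j))$ has negative determinant, so $V$ has dimension $3$ and signature $(2,1)$. We identify $V^*$ with the span of the $\beta_i^\vee$ in $\A$. The root vectors of the $\pm\beta_i$ satisfy the Chevalley-Serre relations for $H$, since the $\beta_i-\beta_j$ are not roots. We denote with an index $H$ the objects attached to this Kac-Moody matrix. We obtain a homomorphism $\U_H\to\U$, through which the group $U_H=U_H^{ma+}(\Z)$ acts on $M$ by elements of $\Gamma$ with integer entries.

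For an element of $U_H$, support and height are taken in $\U_H^+$. Its $v$-factors are defined in $U_H$ by (G1). As before they are unique, they are supported in the semigroup generated by its support, and they map to its $v$-factors in $\Gamma$. If its support is nonnegative at $a$, it lies in $\Gamma_a$.

Consider the quiver with vertices $1,2,3$ and $q_{ij}$ arrows from $i$ to $j$ for $i<j$. By a module we mean a finite dimensional complex representation of it. We regard its dimension vector as an element of $V$, denoted by the same letter. The Euler form satisfies
\[\langle E,F\rangle=\dim\Hom(E,F)-\dim\Ext^1(E,F),\qquad(\xi,\xi')=\langle\xi,\xi'\rangle+\langle\xi',\xi\rangle.\]
A module $E$ is a \emph{brick} if $\Hom(E,E)=\mathbb C$. It is \emph{exceptional} if moreover $\Ext^1(E,E)=0$, and we then call its dimension vector exceptional; it is a real root of $H$. We use three classical results.

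\begin{itemize}
\item[(Q1)] (Schofield, Lusztig \cite[Section~10]{Lus}) There is an injective graded homomorphism from $\U_H^+$ to the algebra of integer valued constructible functions on modules, which sends $e_i^{(n)}$ to the characteristic function of the module of dimension $n\beta_i$. The product is $(f*f')(E)=\int_{F\subset E}f(F)f'(E/F)$, integrated against the Euler characteristic.
\item[(Q2)] (\cite[Section~2]{Sch}) Let $E$ be exceptional. The modules $F$ with $\Hom(E,F)=\Ext^1(E,F)=0$ form a full exact subcategory, closed under extensions, which is equivalent to the category of representations of an acyclic quiver with two vertices. Their dimension vectors span the plane $\langle E,\cdot\rangle=0$. The same holds with the two arguments exchanged.
\item[(Q3)] (\cite{Kac80}) For an acyclic quiver with two vertices and at least three arrows, every dimension vector $\xi$ with $(\xi,\xi)<0$ is that of a brick, and both isotropic positive rays are limits of rays of exceptional vectors.
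\end{itemize}

Let $\mathscr C\subset V\setminus\{0\}$ be the union of the limits of the rays spanned by bricks whose dimensions tend to infinity. It is closed in $V\setminus\{0\}$. For $\xi\in V$ define elements of $V^*\subset\A$ by
\[x_\xi=-\langle\cdot,\xi\rangle,\qquad y_\xi=-\langle\xi,\cdot\rangle,\qquad v_\xi=y_\xi-x_\xi,\qquad z_\xi=\tfrac12(x_\xi+y_\xi)=-\tfrac12(\xi,\cdot).\]
Let $u=x_{\beta_3}(1)x_{\beta_2}(1)x_{\beta_1}(1)$, seen both in $U_H$ and in $U^+$. Let $g_\xi\in U_H$ be its first $v_\xi$-factor. The next proof uses the factorization attached to a torsion pair, as in \cite{Rei} and \cite{BKT}.

\begin{lemma}\label{lemEnds}
Let $\xi\in\mathscr C$. Then $x_\xi\geq0$ on the support of $g_\xi$ and $y_\xi\geq0$ on the support of $g_\xi^{-1}u$. Consequently $[g_\xi,x_\xi]=x_\xi$ and $[g_\xi,y_\xi]=u.y_\xi$.
\end{lemma}

\begin{proof}
We drop the index $\xi$. Each module has a unique filtration with successive quotients concentrated at the vertices $3$, $2$, $1$. So $u$ corresponds under (Q1) to the constant function $1$. Let $\mathscr T$ be the class of modules all of whose quotients satisfy $v\leq0$, and $\mathscr F$ that of modules all of whose nonzero submodules satisfy $v>0$. They form a torsion pair, so $1=1_{\mathscr T}*1_{\mathscr F}$. By uniqueness, the $v$-factors of $u$ correspond to $1_{\mathscr T}$ and $1_{\mathscr F}$. We must show that $x\geq0$ on $\mathscr T$ and $y\geq0$ on $\mathscr F$.

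Suppose that $E\in\mathscr T$ has minimal dimension subject to $x(E)<0$. Its proper quotients satisfy $x\geq0$, so $\langle F,\xi\rangle>0$ for each nonzero submodule $F$. Moreover $y(E)=x(E)+v(E)<0$, so $\langle\xi,E\rangle>0$. These are finitely many strict inequalities. They still hold when $\xi$ is replaced by a suitable brick $Z$ of larger dimension than $E$. There is then a nonzero map $Z\to E$, and a nonzero map from its image to $Z$. The composite is a nonzero, noninvertible endomorphism of $Z$, a contradiction.

Dually, let $E\in\mathscr F$ be minimal subject to $y(E)<0$. Then $\langle E,\xi\rangle>0$, and $\langle\xi,F\rangle>0$ for each nonzero quotient $F$. We get a nonzero map $E\to Z$ and a nonzero map from $Z$ to its image, which is again impossible.
\end{proof}

\begin{lemma}\label{lemMidpoints}
Suppose that $\I$ has a CAT(0) distance $d'$ which is induced by a Euclidean norm on each apartment containing $+\infty$. Then $[g_\xi,z_\xi]\in\I$ for all $\xi\in\mathscr C$.
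\end{lemma}

\begin{proof}
Each of these apartments shares an open set with $\A$, so $\rho$ is an isometry on it for $d'$. For $p,q\in\I$, the function $t\mapsto d'(p+t\eta,q+t\eta)$ is convex and eventually equal to $d'(\rho(p),\rho(q))$. Hence $\rho$ is $1$-Lipschitz for $d'$.

Let $t>0$. By Lemma~\ref{lemEnds} and Corollary~\ref{corSegment}, the points $[g_\xi,b+t\eta]$, $b\in[x_\xi,y_\xi]$, form a polygonal path of $\I$. Its image under $\rho$ is a segment, so it is the $d'$-geodesic from $x_\xi+t\eta$ to $u.y_\xi+t\eta$. As $t\to0$, its midpoint $[g_\xi,z_\xi+t\eta]$ converges to the midpoint $p$ of $x_\xi$ and $u.y_\xi$. Thus $t\mapsto[g_\xi,z_\xi+t\eta]$ extends to a geodesic ray issuing from $p$. It is asymptotic to the ray $t\mapsto p+t\eta$, so the two are equal. Write $p=u'.z_\xi$ with $u'\in U^+$. Then $u'^{-1}g_\xi\in\Gamma_{z_\xi+t\eta}$ for all $t>0$, and hence for $t=0$.
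\end{proof}

\subsection{Branching along exceptional walls}

We first describe how $g_\xi$ varies. Fix $\xi\in\mathscr C$. By (G1), applied to the roots negative on $v_\xi$, we can write $g_\xi=u_-u_0$ in $U_H$, with $v_\xi<0$ on the support of $u_-$ and $v_\xi=0$ on that of $u_0$. The components of $u_0$ are those of $g_\xi$ in the degrees killed by $v_\xi$. On $\ker v_\xi$ we have $z_\xi=x_\xi$, so $z_\xi\geq0$ on the support of $u_0$, by Lemma~\ref{lemEnds}.

Fix a bound on the height. If $\xi'$ is close enough to $\xi$, then $v_{\xi'}$ has the sign of $v_\xi$ in all the degrees below this bound which are not killed by $v_\xi$. By uniqueness of the factorization, up to this height,
\begin{equation}\label{eqLocal}
g_{\xi'}\equiv u_-u_0'=g_\xi u_0''^{-1},
\end{equation}
where $u_0'$ and $u_0''$ are the $v_{\xi'}$-factors of $u_0$. Note that $z_\xi\geq0$ on the support of $u_0''$.

Set $o=\beta_1+\beta_2+\beta_3$ and $\mathscr L=\{\xi\in V\mid(\xi,\xi)\leq0,\ (\xi,o)<0\}$. Two vectors of $\mathscr L$ have a nonpositive product, which vanishes only if they are isotropic and proportional. Since $(\beta_i,o)<0$ for all $i$ and bricks satisfy $(Z,Z)\leq2$, the cone $\mathscr L$ contains $\mathscr C$ and the positive imaginary roots of $H$. The closure of the Tits cone of $H$ is dual to these roots \cite[Proposition~5.8]{Kac}, so it contains $z_\xi$ for $\xi\in\mathscr C$.

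Let $\theta$ be an exceptional vector. The group $W_H$ is the free product of three groups of order $2$. Hence $\ker\theta$ meets the interior of the Tits cone in a single panel. Let $C_H\subset V^*$ be the fundamental chamber, and let $wC_H$ be the chamber adjacent to this panel on which $\theta<0$. Let $m_\theta$ be the image of $\tilde wm_0$ in $M_\Bbbk$. The weights of $\U_Hm_0$ lie in $w(\lambda-\sum\Z_{\geq0}\beta_i)$, so
\begin{equation}\label{eqKill}
\U^+_{H,\nu}\,m_\theta=0\quad\text{if }\nu\neq0\text{ and }\nu(p)\geq0\text{ for some }p\in wC_H.
\end{equation}
Set $\mathscr C_\theta=\{\xi\in\mathscr C\mid(\theta,\xi)>0\}$.

\begin{lemma}\label{lemInvariant}
Let $\xi\in\mathscr C_\theta$. Every element of $U_H$ whose image lies in $\Gamma_{z_\xi}$ fixes $m_\theta$. The map $\xi\mapsto g_\xi m_\theta\in M_\Bbbk$ is locally constant on $\mathscr C_\theta$.
\end{lemma}

\begin{proof}
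Let $\zeta\in C_H$. The points $z_\xi+t\zeta$, $t>0$, lie in the interior of the Tits cone, and $\theta(z_\xi)<0$. So this ray crosses $\ker\theta$, and just before that it contains a point $p$ of $wC_H$. An integer entry of an element of $\Gamma_{z_\xi}$ which is nonzero in $\Bbbk$ has absolute value $1$. Its degree $\nu$ thus satisfies $\nu(z_\xi)\geq0$, whence $\nu(p)\geq0$. The first assertion follows from \eqref{eqKill}. The second follows from the first and from \eqref{eqLocal}, since components of large height kill $m_\theta$.
\end{proof}

The radical of the alternating form $\langle\xi,\xi'\rangle-\langle\xi',\xi\rangle$ is spanned by
\[\kappa=q_{23}\beta_1-q_{13}\beta_2+q_{12}\beta_3.\]
Let $\theta$ be exceptional with $(\theta,\kappa)\neq0$, and set $\xi_0=\theta-2\kappa/(\theta,\kappa)$. Then
\[\langle\theta,\xi_0\rangle=\langle\xi_0,\theta\rangle=0,\qquad(\xi_0,\xi_0)=-2+4(\kappa,\kappa)/(\theta,\kappa)^2.\]
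We call $\theta$ \emph{deep} if $\xi_0$ is in the interior of $\mathscr L$. This holds as soon as $|(\theta,\kappa)|$ is large enough.

Let $\theta$ be deep. The planes $P_+=\{\langle\theta,\cdot\rangle=0\}$ and $P_-=\{\langle\cdot,\theta\rangle=0\}$ are distinct, because the two forms take the value $1$ at $\theta$ and $\theta\notin\R\kappa$. Both contain $\xi_0$, so the quivers given by (Q2) have at least three arrows. By (Q3), $P_\pm\cap\mathscr L\subset\mathscr C$. The sets
\[\Sigma_\pm=\{\xi\in P_\pm\cap\mathscr L\mid(\theta,\xi)>0\}\subset\mathscr C_\theta\]
are convex and have $\xi_0$ in their closure. Each contains a unique isotropic vector $\xi_\pm(\theta)$ of height $1$, whose ray is a limit of rays of exceptional vectors.

\begin{lemma}\label{lemBranch}
If $\theta$ is deep, then $g_{\xi_+(\theta)}m_\theta\neq g_{\xi_-(\theta)}m_\theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemInvariant}, we may replace $\xi_\pm(\theta)$ by points $\xi_\pm\in\Sigma_\pm$ close to $\xi_0$. Write $g_{\xi_0}=u_-u_0$ as above. We have $v_{\xi_0}=v_\theta$, whose kernel is $\R\theta\oplus\R\kappa$. Since the coordinates of $\kappa$ have both signs, each nonzero dimension vector in this plane lies in $\R_{>0}\theta+\R\kappa$. Moreover $v_{\xi_\pm}(\kappa)=0$ and $v_{\xi_\pm}(\theta)=\mp(\theta,\xi_\pm)$. So \eqref{eqLocal} gives $g_{\xi_+}m_\theta=u_-u_0m_\theta$ and $g_{\xi_-}m_\theta=u_-m_\theta$. We must show that $u_0m_\theta\neq m_\theta$.

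Let $E$ be exceptional of dimension $\theta$ and $F$ be a nonzero proper submodule. Then $\Ext^1(F,E)=0$, being a quotient of $\Ext^1(E,E)$, and $\Hom(E,F)=0$. Hence $v_\theta(F)=\langle F,E\rangle-\langle E,F\rangle>0$, and $E$ belongs to the class $\mathscr T$ attached to $v_\theta$. The component of degree $\theta$ of $u_0$ therefore takes the value $1$ at $E$. In particular it is nonzero in $\U^+_H\otimes\Bbbk$.

Let $p\in wC_H$ and let $k'$, $k''$ be the $p$-factors of $u_0$. By \eqref{eqKill}, $k''$ fixes $m_\theta$. As $\theta(p)<0$, the element $k''$ has no component of degree $\theta$, so $k'$ is nontrivial over $\Bbbk$. By (G1), $k'$ is an ordered product of elements $x_\beta(n_\beta)$ over the positive roots $\beta$ of $H$ with $w^{-1}\beta<0$, and some $n_\beta$ is nonzero in $\Bbbk$. Hence $\tilde w^{-1}k'\tilde w$ is a nontrivial element of $U^-(\Bbbk)$. By the Bruhat decomposition it lies in $U^+(\Bbbk)nU^+(\Bbbk)$ with $n\notin T(\Bbbk)$. So it sends $m_0$ to a vector with a nonzero component of weight different from $\lambda$. Thus $k'm_\theta\neq m_\theta$.
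\end{proof}

\subsection{A midpoint outside $\I$}

Together with Lemma~\ref{lemMidpoints}, the following proposition proves Theorem~\ref{thmDichotomy} (2).

\begin{prop}
There exists $\xi\in\mathscr C$ such that $[g_\xi,z_\xi]\notin\I$.
\end{prop}

\begin{proof}
Let $\mathscr K$ be the set of $\xi$ with $(\xi,\kappa)\neq0$ which are limits of $\theta_n/\mathrm{ht}(\theta_n)$, for exceptional vectors $\theta_n$ whose heights tend to infinity. It is a locally compact subset of $\mathscr C$, made of isotropic vectors. It is nonempty. Indeed, by (Q3) the two isotropic vectors of height $1$ in $\R\beta_1\oplus\R\beta_2$ are such limits, and they are not both orthogonal to $\kappa$, since $(\beta_2,\kappa)<0$.

We claim that every nonempty open subset of $\mathscr K$ contains both $\xi_+(\theta)$ and $\xi_-(\theta)$ for some deep $\theta$. Let $\xi\in\mathscr K$ and $(\theta_n)$ be as in the definition. Then $|(\theta_n,\kappa)|\to\infty$, so $\theta_n$ is eventually deep. Any limit point $\xi'$ of $(\xi_\pm(\theta_n))$ lies in $\mathscr L$, has height $1$ and satisfies $(\xi,\xi')\geq0$. So it equals $\xi$. Thus $\xi_\pm(\theta_n)\to\xi$, and these points eventually belong to $\mathscr K$. This proves the claim.

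Suppose that $[g_\xi,z_\xi]\in\I$ for all $\xi\in\mathscr K$. Let $K_0$ be a countable subfield of $K$ on which $\omega$ is nontrivial. The entries of $g_\xi$ are integers, so condition (2) of Proposition~\ref{propCriterion} is the same over $K$ and over $K_0$. Hence $\mathscr K$ is the union of the countably many sets
\[\mathscr K_h=\{\xi\in\mathscr K\mid h^{-1}g_\xi\in\Gamma_{z_\xi}\},\qquad h\in U^+(K_0).\]

These sets are closed. Indeed, let $\xi\in\mathscr K$ be in the closure of $\mathscr K_h$, and fix $n$ and $\epsilon>0$. For $\xi'\in\mathscr K_h$ close to $\xi$, we have $h^{-1}g_{\xi'}\in\Gamma_{z_\xi+\epsilon\eta}$, and by \eqref{eqLocal} the truncation of $g_{\xi'}^{-1}g_\xi$ lies in $\Gamma^{(n)}_{z_\xi}$. So the truncation of $h^{-1}g_\xi$ lies in $\Gamma^{(n)}_{z_\xi+\epsilon\eta}$. As $n$ and $\epsilon$ are arbitrary, $\xi\in\mathscr K_h$.

By Baire's theorem and the claim, some $\mathscr K_h$ contains a pair $\xi_\pm=\xi_\pm(\theta)$ with $\theta$ deep. Then
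\[g_{\xi_+}^{-1}g_{\xi_-}\in\Gamma_{z_{\xi_+}}\Gamma_{z_{\xi_-}}.\]
By Lemma~\ref{lemSweep} with $k=2$, the two $(z_{\xi_-}-z_{\xi_+})$-factors of this element lie in $\Gamma_{z_{\xi_+}}$ and $\Gamma_{z_{\xi_-}}$ respectively. They come from $U_H$, so they fix $m_\theta$ by Lemma~\ref{lemInvariant}. Hence $g_{\xi_+}m_\theta=g_{\xi_-}m_\theta$, which contradicts Lemma~\ref{lemBranch}.
\end{proof}

\end{document}
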